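# An exact test of structure-based theories of the glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mode-coupling theory and its extensions compute the relaxation of a liquid from a few static correlation functions. We prove that no such input can bound the relaxation time. Given a Lennard-Jones type mixture at any density and temperature, and any integer $k$, we construct a second liquid with smooth, finite-range many-body interactions. It has exactly the same free energy and the same distribution functions up to order $k$, yet its relaxation time exceeds any prescribed value. This holds for Newtonian and Brownian dynamics, uniformly in the system size. For $k=2$, three-body forces suffice, which is the lowest possible order. Pair forces suffice when $g(r)$ is only specified with a finite resolution.

## I. Introduction

A liquid cooled toward its glass transition slows down by many orders of magnitude, while its structure factor hardly changes. Several microscopic theories nevertheless compute the dynamics from the structure. The best known is the mode-coupling theory (MCT) [1], whose input is the pair correlation function $g(r)$ and, in refined versions, the triplet correlation function. In this article we ask whether a theory with such an input can be right in general.

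Berthier and Tarjus [2] tested this hypothesis on the Kob–Andersen Lennard-Jones (LJ) mixture [3] and its repulsive Weeks–Chandler–Andersen (WCA) truncation [4]. The two liquids have similar pair correlations but very different relaxation times, and MCT misses much of the difference. Other pair-based theories failed the same test [5].

That evidence is numerical, and the two functions $g(r)$ are not equal. Their small difference has since been used to defend the structural viewpoint. The pair entropy [6], generalized MCT [7] and a machine-learned integral of $g(r)$ [8] each recover part or most of the dynamical contrast. Other studies turn to triplet correlations [9,10], or test higher-order closures on a solvable model [11]. Moreover, Henderson's theorem [12] says that $g(r)$ determines a pair potential, and hence its dynamics. Testing particular theories therefore cannot settle the question.

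The dynamics can be changed at fixed statics by altering the kinetic rules [13,14], and infinitely thin rods can be slow with trivial statics [15]. Distinct configurations and point processes with equal pair statistics are also known [16,17]. The closest earlier work is that of Saika-Voivod, Zaccarelli and coworkers [18], who added an infinitesimally thin barrier to a square well and observed a strong slowdown in simulations. At zero width such a barrier is a modified collision rule, and at any positive width it changes $g(r)$. We borrow the idea of slowing a liquid with fine barriers, but we use smooth forces and cancel their static effect exactly.

We prove three results, valid at every state point of the reference liquid and for all large system sizes.

1. For every $k$, a finite-range interaction makes the liquid arbitrarily slow without changing any distribution function of order at most $k$.
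2. An explicit three-body potential, with a readjusted pair potential, does the same at exactly fixed $g(r)$.
3. A pair potential does the same while keeping any finite list of weighted integrals of $g(r)$ within any tolerance.

Thus "similar" structure in Ref. [2] becomes identical structure to any finite order, and the observed discrepancy becomes an unbounded one, for every theory with this input.

Section II constructs the liquids and establishes their static properties. Section III treats their dynamics and states the theorems. Section IV discusses their scope.

## II. Models, methods and static results

### A. Models

We consider $N$ particles in a periodic cube of volume $V=N/\rho$ at temperature $T=1/\beta$. They may belong to several species with fixed concentrations. The reference liquid has energy
$$U=\sum_{i<j}v_{ij}(r_{ij}),$$
where $v_{ij}$ depends only on the two species. Each pair potential is smooth for $r>0$, vanishes for $r\ge r_c$, and equals $Ar^{-12}-Br^{-6}+\text{const}$, with $A>0$, at small $r$. The LJ and WCA mixtures are of this type once their cutoffs are smoothed over an arbitrarily narrow interval.

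Let $P$ be the Boltzmann distribution of the positions. The state point is arbitrary and fixed, and we assume nothing about the decay of correlations. Constants $c,C>0$ may depend on parameters already chosen. They do not depend on $N$, or on the length $\varepsilon$ introduced below, unless we say so. All estimates are for sufficiently large $N$.

The dynamics starts from canonical equilibrium. It is either Newtonian, with unit masses, or Brownian, with bare diffusion constant $D_0$. We call a liquid **$\delta$-slow** if the mean squared displacement $\Delta(t)=N^{-1}\sum_i\langle|x_i(t)-x_i(0)|^2\rangle$ satisfies, for all $t\geq0$,
$$
\Delta(t)\le\delta\,(1+Tt^2)\ \ \text{(Newtonian)},\qquad \Delta(t)\le\delta\,(1+D_0t)\ \ \text{(Brownian)}. \tag{1}
$$

Fix an integer $k\ge1$. For a set $\alpha$ of $k+1$ nearby particles, define
$$
s_\alpha=\sum_{j<l\in\alpha}r_{jl}^2,\qquad \phi_\alpha=\sqrt{s_\alpha}. \tag{2}
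$$
Particle $i$ is *locked* if $\cos(\phi_\alpha/\varepsilon)\ge1-\gamma$ for every $\alpha$ lying within distance $R$ of $x_i$. A distribution is **$(R,\gamma,\varepsilon)$-locked** if the expected fraction of unlocked particles is at most $\gamma$.

Locking makes the $\phi_\alpha$ hard to change, as in diffusion through a rough potential [19]. Since each $\phi_\alpha$ involves $k+1$ particles, the modulation can be hidden from any $k$ of them.

### B. Static structure of the reference liquid

Divide the box into equal cubic *cells* with side between $1/4$ and $1/2$. Let $n_i(R)$ count the particles within distance $R$ of $x_i$. Choose $w_0(r)\ge0$, smooth for $r>0$, equal to $r^{-12}$ for $r\le1$ and to zero for $r\ge2$. Set
$$Y=\sum_{i<j}w_0(r_{ij}),\qquad K_0=2+\sup_N\langle Y\rangle_P/N.$$
A distribution $Q$ is **regular** if $\langle Y\rangle_Q\le K_0N$. In particular, $Q$ is regular if it has the same pair distributions as $P$. Our first lemma is a form of superstability [20].

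**Lemma 1.** *We have $P\le e^{CN}V^{-N}$ and $K_0<\infty$. For regular $Q$, $\langle\sum_i n_i(R)^4\rangle_Q\le C_RN$. Moreover, a configuration-dependent region that meets on average a fraction $f$ of the cells contains on average at most $Cf^{1/2}N$ particles.*

*Proof.* Cut a cell holding $n\geq16$ particles into $\lfloor(n/2)^{1/3}\rfloor^3$ subcubes. At least $n/2$ pairs share a subcube, and their distances are at most $Cn^{-1/3}$. Hence
$$\sum_{\rm cells}n^5\le C(N+Y).\tag{3}$$
The potentials are bounded below by $cw_0$ minus a bounded finite-range function. The latter contributes at most $C\sum n^2$, so Eq. (3) gives $\beta U\ge cY-CN$.

Insert the particles one by one, keeping all distances above a small fixed length. This produces a set of volume at least $(V/2)^N$ on which $U\le CN$. Therefore $P\le e^{CN-cY}V^{-N}$, and Jensen's inequality gives $\langle Y\rangle_P\le CN$. The last two claims follow from Eq. (3) by the Hölder and Cauchy–Schwarz inequalities. ∎

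**Lemma 2.** *Mark particles by a translation-invariant rule of range $R_*$. Let $p<1/2$ bound the probability that a given cell contains a marked particle in the Poisson gas of density $\rho$. Under $P$, the expected fraction of marked particles is at most $C_{R_*}[\ln(1/p)]^{-1/2}$.*

*Proof.* Let $n_*$ count the cells containing a marked particle. Color the cells with $K=K(R_*)$ colors so that, in the Poisson gas, cells of one color are independent. For $\lambda=K^{-1}\ln(1/p)$, Hölder's inequality bounds the Poisson average of $e^{\lambda n_*}$ by $e^{CN}$. Conditioning on $N$ particles costs a factor $C\sqrt N$, and passing to $P$ costs $e^{CN}$. Jensen's inequality gives $\lambda\langle n_*\rangle_P\le CN$. Now apply Lemma 1. ∎

To divide the liquid into large groups without breaking translation invariance, we use rare local patterns, like the markers of ergodic theory [21]. A *dimer* is a pair at distance less than $a$, located at its midpoint. A *seed* is a dimer with no other dimer within distance $\ell$.

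**Lemma 3.** *Fix $\ell,\kappa>0$ and a sufficiently small $a$. For large enough $L$, the expected fraction under $P$ of particles farther than $L/2$ from every seed is at most $\kappa$.*

*Proof.* Divide the system into boxes with side between $b$ and $2b$, where $b>4(\ell+r_c+1)$. Call a box good if it holds at least two particles, and if together with its neighbors it holds at most $n$. By Lemma 1, we can choose $b$ and then $n$ so that the other boxes contain on average at most $\kappa N/2$ particles.

Color the boxes with 27 colors so that boxes of one color do not touch. Fix a color. Condition on the labels in each box of that color, and on all positions outside these boxes. The boxes are then independent, and goodness is determined.

In a good box, place one pair near the center at a distance between $a/2$ and $a$. Place the remaining particles in the central cube of side $b/2$, with all other distances above $a$. For small $a$, these arrangements have volume bounded below and bounded energy, and they contain a seed. The conditional partition function is bounded above in terms of $n$ and $b$. A good box thus contains such a seed with conditional probability at least some $p>0$.

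Group the boxes into at most $CV/L^3$ blocks of diameter at most $L/2$. A block with $g$ good boxes of the chosen color has no seed with probability at most $(1-p)^g$, and $g(1-p)^g\le1/p$. On average, the good boxes of seedless blocks therefore contain at most $CnV/(pL^3)$ particles. This is below $\kappa N/2$ for large $L$. ∎

### C. A liquid with the same correlation functions

**Proposition 1.** *Fix $k\geq1$ and $R,\gamma>0$. For every sufficiently small $\varepsilon$ there is an interaction $W=\sum_mW_m$, where $m$ runs over pairs of particles. Each $W_m$ is smooth, bounded, and depends only on particles within a fixed distance of $m$. The interaction is independent of $N$, and invariant under Euclidean motions and permutations of like particles. The density $Q=Pe^{-\beta W}$ has the following properties.*

*(i) It is normalized, and its $k$-particle marginals equal those of $P$.*

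*(ii) $Q\le e^{C_1N}P$, with $C_1$ independent of $\varepsilon$.*

*(iii) It is regular and $(R,\gamma,\varepsilon)$-locked.*

*(iv) If $k=1$, the mean of $\sum_{i<j}\psi(r_{ij})$ differs from its value under $P$ by at most $C_\psi\varepsilon N$. Here $\psi$ is $w_0$ or any smooth compactly supported function, which may depend on the species.*

*Proof.* Fix a small $\kappa>0$. It will be specified in Step 5 in terms of $R$ and $\gamma$ only.

**Step 1: clusters.** For a seed $m$ at $y$, let $y'$ run over the other seeds and put
$$
G_y(x)=\max\left\{\frac{|x-y|}{L},\ \max_{y'}\frac{2(x-y)\cdot(y'-y)}{|y'-y|^2}\right\}. \tag{4}
$$
The sets $\{G_y<1\}$ are the Voronoi cells of the seeds, cut at radius $L$, so they are disjoint. The function $G_y$ is homogeneous of degree one about $y$. For $L\ge\ell$ it is Lipschitz with constant $2/\ell$.

Take a small $\sigma>0$. The *halo* $J_m$ consists of the particles with $G_y<1-\sigma$. The *cluster* $I_m$ consists of those with $G_y<1-2\sigma$ and no neighbor within $2a$, where $a<1/4$. Choose $\ell$ so that $\sigma\ell/2>R+r_c+1$. Then:

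> (A) The halos are disjoint, and every particle within distance $R+r_c+1$ of $I_m$ belongs to $J_m$.

A particle can lie outside all clusters for three reasons.

- It lies in a shell $1-2\sigma\le G_y\le1$. The cells meeting these shells lie in the sets $\{1-3\sigma\le G_y\le1+\sigma\}$, whose total volume is at most $C\sigma V$ by homogeneity. Lemma 1 bounds the fraction concerned by $C\sigma^{1/2}$.
- It has a neighbor within $2a$. The fraction concerned is at most $2(2a)^{12}K_0$.
- It is farther than $L/2$ from every seed. Lemma 3 applies.

Also, $|J_m|>n_1$ implies $n_i(2L)>n_1$ for every $i\in I_m$. We can thus choose $\sigma,\ell,a,L,n_1$, in this order, so that the clusters with $|J_m|\le n_1$ contain on average at least $(1-\kappa)N$ particles under $P$.

**Step 2: phases and cutoffs.** For such a cluster $I$, let $\alpha$ run over its $(k+1)$-subsets and set $\theta_\alpha=\phi_\alpha/\varepsilon$. Define the trigonometric polynomial
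$$
p(\theta)=\prod_\alpha c_d(1+\cos\theta_\alpha)^d=\sum_\nu p_\nu e^{\mathrm i\nu\cdot\theta},
$$
with $c_d$ fixed by $p_0=1$. We have $c_d2^d=O(\sqrt d)$, and the number of factors is bounded. We can therefore fix $d$ so that $p\le\kappa$ whenever some $\cos\theta_\alpha<1-\gamma$.

For each $\nu\ne0$ in this finite sum, put $\Phi_\nu=\sum_\alpha\nu_\alpha\phi_\alpha$. Let $[\nu]$ be the union of the sets $\alpha$ with $\nu_\alpha\ne0$. It contains at least $k+1$ particles.

For $i\in[\nu]$, the gradient $\nabla_i\Phi_\nu$ is nonzero almost everywhere. To see this, choose $\alpha\ni i$ with $\nu_\alpha\neq0$. Since $\nabla_i^2s_\alpha=6k$ and $|\nabla_is_\alpha|^2\le4ks_\alpha$, we have $\nabla_i^2\phi_\alpha\ge2k/\phi_\alpha$. This diverges when the particles of $\alpha$ merge, while the other $\phi_{\alpha'}$ stay smooth. So $\nabla_i\Phi_\nu$ does not vanish identically, and it is analytic on the connected set of configurations of distinct points.

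We now smooth out the discontinuities of Step 1, using a margin $\eta\ll a,\sigma$. All cutoff functions take values in $[0,1]$. Let $\zeta$ be smooth, zero on $[-\eta,\eta]$, and one outside $(-2\eta,2\eta)$. Let $\omega_1$ fall smoothly from one to zero on $[6L,7L]$, and let $\omega_2$ do so on $[3L,4L]$. Writing $r_e$ and $y_e$ for the length and midpoint of a pair $e$, define
$$
\Theta_y=\prod_{\text{pairs }e}\big[1-\omega_1(|y_e-y|)\{1-\zeta(r_e-a)\}\big]
\prod_{\text{dimers }e\ne e'}\big[1-\omega_2(|y_e-y|)\{1-\zeta(|y_e-y_{e'}|-\ell)\}\big].
$$
On the support of $\Theta_y$, the identities of the seeds at distance less than $3L$ from $y$ are locally constant.

Let $\vartheta$ rise smoothly from zero to one on $[1,2]$. With $g$ running over the functions in the maximum (4), set
$$A_t(x)=\prod_g\vartheta\big((t-g(x))/\eta\big),\qquad B_t=A_t+1-A_{t+3\eta}.$$
Then $B_t=0$ where $|G_y-t|\le\eta$, and $B_t=1$ where $|G_y-t|\ge2\eta$. For $t\geq1/2$, seeds beyond $2.5L$ do not affect $B_t$, because their $g$ is at most $0.8|x-y|/L$.

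Finally, define
$$
\begin{aligned}
\chi_{m,I}={}&\mathbf 1[m\text{ is a seed},\ I_m=I,\ |J_m|\le n_1]\ \Theta_y\prod_jB_{1-\sigma}(x_j)B_{1-2\sigma}(x_j)\\
&\times\prod_{j<l\in J_m}\zeta(r_{jl}-2a)\prod_{\nu\ne0}\prod_{i\in[\nu]}\zeta(|\nabla_i\Phi_\nu|^2),
\end{aligned}\tag{5}
$$
and $\chi_m=\sum_I\chi_{m,I}$. Wherever a discrete datum in Eq. (5) changes, one factor vanishes in a neighborhood. Hence $\chi_{m,I}$ is smooth, with range at most $8L$.

In the Poisson gas, almost surely none of the tested quantities equals its threshold. By Lemma 2, we can fix $\eta$ so that the clusters with $\chi_m=1$ contain on average at least $(1-2\kappa)N$ particles under $P$.

**Step 3: the interaction.** Put
$$
f_{m,I,\nu}=(1-\kappa)\,p_\nu\, e^{\beta U}\Big(\prod_{i\in[\nu]}(-\varepsilon^2\nabla_i^2)\Big)
\left[\frac{\chi_{m,I}\;e^{-\beta U+\mathrm i\Phi_\nu/\varepsilon}}{\prod_{i\in[\nu]}|\nabla_i\Phi_\nu|^2}\right],\tag{6}
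$$
$$
h_m=1+\sum_{I}\sum_{\nu\ne0}f_{m,I,\nu},\qquad W_m=-T\ln h_m. \tag{7}
$$
The function $h_m$ is real, local and invariant. It equals one off the support of $\chi_m$.

On that support, the differentiated particles are farther than $2a$ from all others, so they do not enter $\Theta_y$ or the seeds. By (A), they interact only with the at most $n_1$ particles of the halo. The number of seeds within $3L$ is also bounded. Thus every derivative in Eq. (6) that does not act on $e^{\mathrm i\Phi_\nu/\varepsilon}$ produces a uniformly bounded factor. It follows that
$$
h_m=1+(1-\kappa)\chi_m\,[p(\theta)-1]+O(\varepsilon) \tag{8}
$$
uniformly in the configuration. For small $\varepsilon$ we get $\kappa/2\le h_m\le C$. So $W_m$ is well defined, and (ii) follows because there are at most $N$ seeds.

**Step 4: exact identities.** The construction has the following property.

> (B) If $i\in I$ and $m'\ne m$, then $\chi_{m',I'}$ and $f_{m',I',\nu'}$ are locally independent of $x_i$ on the support of $\chi_{m,I}$.

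This is trivial outside the support of $\chi_{m',I'}$, so suppose both $m$ and $m'$ are seeds. Particle $i$ has no neighbor within $2a$, so it affects neither the seeds nor $\Theta_{y'}$. It satisfies $G_{y'}(x_i)>1$, so its factors $B_t$ equal one and it is not in $J_{m'}$. By (A), it does not interact with $I'$. This proves (B).

Let $F$ depend on at most $k$ positions, and expand $Q=P\prod_mh_m$ using Eq. (7). Take any term containing a factor $f_{m,I,\nu}$, and choose $i\in[\nu]$ that is not an argument of $F$. By Eq. (6), $Pf_{m,I,\nu}=\nabla_i^2\Psi$, with $\Psi$ smooth and supported in the support of $\chi_{m,I}$. By (B), the remaining factors have zero gradient in $x_i$ there. Integrating by parts in $x_i$ gives zero. Hence $\langle F\rangle_Q=\langle F\rangle_P$, which is (i).

For $k=1$ and $F=\psi(r_{jl})$, the same argument removes all corrections except single factors with $[\nu]=\{j,l\}$. Moving their Laplacians onto $F$ leaves $O(\varepsilon^4)$ per seed. This proves (iv). Regularity follows from (i) if $k\geq2$, and from (iv) if $k=1$.

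**Step 5: locking.** Let $F$ be $\chi_{m,I}$ times a bounded function of the positions in $I$. By (B), the other clusters integrate out as in Step 4, so $\langle F\rangle_Q=\langle Fh_m\rangle_P$. Take $F=|I|\chi_{m,I}$ and move the Laplacians onto $F$. This gives
$$\Big\langle\sum_m|I_m|\chi_m\Big\rangle_Q=\Big\langle\sum_m|I_m|\chi_m\Big\rangle_P+O(\varepsilon N).$$

Call a cluster *aligned* if all its phases satisfy $\cos\theta_\alpha\ge1-\gamma$. For a cluster that is not aligned, Eq. (8) gives $h_m\le1-\chi_m+3\kappa$. Subtracting these clusters, we obtain
$$
\Big\langle\sum_{m\ \rm aligned}|I_m|\chi_m\Big\rangle_Q\ge\Big\langle\sum_m|I_m|\chi_m(\chi_m-3\kappa)\Big\rangle_P-C\varepsilon N\ge(1-6\kappa)N.
$$
If all particles within $R$ of $x_i$ belong to aligned clusters, then by (A) they belong to the same one, and $i$ is locked. The number of unlocked particles is thus at most $\sum_j n_j(R)$, summed over $j$ outside the aligned clusters. By Lemma 1 its mean is at most $C_R\kappa^{1/2}N$. Choosing $\kappa$ with $C_R\kappa^{1/2}\le\gamma$ proves (iii). ∎

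### D. Three-body and two-body forces

We now use the liquid of Proposition 1 as a trial state to obtain simpler interactions. Let $k=1$ or $2$, let $\omega$ fall smoothly from one to zero on $[3R,4R]$, and put
$$
w=\sum_{|\alpha|=k+1}\omega(\phi_\alpha)\,[1-\cos(\phi_\alpha/\varepsilon)]. \tag{9}
$$
This is a smooth pair interaction for $k=1$, and a smooth three-body interaction for $k=2$.

**Lemma 4.** *Let $Q$ be regular. (a) If $Q$ is $(4R,\gamma,\varepsilon)$-locked, then $\langle w\rangle_Q\le C_R\gamma^{1/2}N$. (b) For every $\gamma$ there is $\gamma_1>0$ such that $\langle w\rangle_Q\le\gamma_1N$ implies that $Q$ is $(R,\gamma,\varepsilon)$-locked.*

*Proof.* For (a), use $w\le\sum_in_i(4R)^2(\gamma+2\cdot\mathbf 1[i\text{ unlocked}])$ and Lemma 1.

For (b), a set $\alpha$ that unlocks a particle has $\phi_\alpha\le3R$, so it contributes at least $\gamma$ to $w$. The particles it unlocks are within $2R$ of one another. Hence at most $nw/\gamma$ unlocked particles have $n_i(2R)\le n$. The others number at most $C_RN/n$ on average. Choose $n$ large and then $\gamma_1$ small. ∎

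Given $R$ and $\gamma$, Proposition 1 and Lemma 4(a) thus provide a trial state $Q_0$ for every small $\varepsilon$. With $\mathcal S(Q|P)=\langle\ln(Q/P)\rangle_Q$, it satisfies
$$
\langle w\rangle_{Q_0}\le\gamma_1N/2,\qquad \mathcal S(Q_0|P)\le C_1N. \tag{10}
$$

**Proposition 2.** *Let $k=2$, and fix $R,\gamma$. There is $H$ such that, for small $\varepsilon$ and all large $N$, smooth periodic pair potentials can be added to $U+Hw$ so that the resulting liquid has exactly the pair distributions of $P$ and is $(R,\gamma,\varepsilon)$-locked.*

*Proof.* For functions $u=(u_{ij})$ of zero mean under $P$, write
$$\Sigma_u=\sum_{i<j}u_{ij}(x_i-x_j),\qquad Q_{\lambda,u}=Z^{-1}Pe^{-\lambda\beta Hw-\Sigma_u}.$$
Suppose that $Q_{\lambda,u}$ has the pair distributions of $P$. Any other $Q$ with these distributions satisfies
$$
\mathcal S(Q|P)+\lambda\beta H\langle w\rangle_Q=\mathcal S(Q|Q_{\lambda,u})-\ln Z. \tag{11}
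$$
So $Q_{\lambda,u}$ is the unique minimizer of the left side [22]. At $\lambda=1$, comparison with $Q_0$ gives $\langle w\rangle\le(\gamma_1/2+TC_1/H)N$. With $H=2TC_1/\gamma_1$, Lemma 4(b) gives locking.

It remains to find $u$. Measurable solutions of such inverse problems are known [23,24], but we need smooth forces. In the rest of this proof, constants may depend on $N$ and $\varepsilon$.

The matching condition reads
$$
u_{ij}(x)=\ln\big\langle e^{-\lambda\beta Hw-\Sigma_u+u_{ij}}\,\big|\,x_i-x_j=x\big\rangle_P-\ln Z. \tag{12}
$$
The conditional average is defined for every $x$ by omitting the Boltzmann factor of the pair $ij$. We continue the solution $u=0$ from $\lambda=0$ to $\lambda=1$.

*Linearization.* Modulo constants, the derivative of Eq. (12) with respect to $u$ is the operator
$$
[(1+\mathcal K)\psi]_{ij}(x)=\langle\Sigma_\psi\,|\,x_i-x_j=x\rangle_{Q_{\lambda,u}}.
$$
The difference vectors of two distinct pairs can be used as independent coordinates. Therefore $\mathcal K$ is an integral operator on the functions $\psi_{lm}e^{-\beta v_{lm}}$, with a $C^s$ kernel when $u\in C^s$. It is compact on $C^s$.

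If every component of $(1+\mathcal K)\psi$ is constant, then $\Sigma_\psi$ is uncorrelated with each $\psi_{ij}$, so it has zero variance. Integrating the constant function $\Sigma_\psi$ over all particles except $i$ and $j$ shows that $\psi_{ij}$ is constant. Thus $1+\mathcal K$ is invertible modulo constants, and the implicit function theorem continues any solution locally.

Let $\mathcal K_0$ be this operator for $P$. It maps $L^1$ compactly into continuous functions, so the same Fredholm argument applies in $L^1$. For $\psi$ of zero mean it gives
$$
\sum_{i<j}\langle|\psi_{ij}|\rangle_P\le C\sum_{i<j}\big\langle|[(1+\mathcal K_0)\psi]_{ij}|\big\rangle_P\le C\langle|\Sigma_\psi|\rangle_P. \tag{13}
$$

*Bounds on $u$.* For a solution, Eq. (11) gives $\ln Z\le0$, and Jensen's inequality gives $\ln Z\ge-C$. Hence $\langle e^{-\Sigma_u}\rangle_P\le C$. Since $\Sigma_u$ has zero mean, $\langle|\Sigma_u|\rangle_P\le C$. Equation (13) then bounds $\mathcal K_0u$ uniformly. Jensen's inequality in Eq. (12) gives $u_{ij}\ge-C$. Inserting this lower bound back into Eq. (12) gives $u_{ij}\le C$.

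*Bounds on derivatives.* Write $\dot u=du/d\lambda$. Along the branch,
$$(1+\mathcal K)\dot u=\beta H\,[\langle w\rangle-\langle w|x\rangle],$$
with averages in $Q_{\lambda,u}$. So $\Sigma_{\dot u}+\beta Hw$ is uncorrelated with $\Sigma_{\dot u}$, and $\operatorname{Var}\Sigma_{\dot u}\le\operatorname{Var}(\beta Hw)$. Since $Q_{\lambda,u}\ge cP$, Eq. (13) bounds $\dot u$ in $L^1$.

The integral representation of $\mathcal K$ now gives $\|\dot u\|_{C^s}\le C(1+\|u\|_{C^s})$, where $C$ depends only on $\|u\|_{C^{s-1}}$. By Gronwall's inequality and induction on $s$, all these norms stay bounded. The branch therefore reaches $\lambda=1$, and $u$ is smooth. By uniqueness, $u_{ij}$ depends only on the species and has the symmetries of the box. The required pair potentials are $Tu_{ij}$. ∎

**Proposition 3.** *Let $k=1$. Fix $R,\gamma,\delta>0$ and finitely many observables $\Psi_a=\sum_{i<j}\psi_a(r_{ij})$, with $\psi_a$ as in Proposition 1(iv), smooth and compactly supported. For small $\varepsilon$, one can add to $U$ a linear combination of $Y$, $w$ and the $\Psi_a$, with coefficients bounded uniformly in $N$, so that the liquid is regular, is $(R,\gamma,\varepsilon)$-locked, and satisfies $|\langle\Psi_a\rangle-\langle\Psi_a\rangle_P|\le\delta N$.*

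*Proof.* Let $O_b$ run over the observables
$$Y-K_0N,\qquad w-\gamma_1N,\qquad \pm(\Psi_a-\langle\Psi_a\rangle_P)-\delta N.$$
By Eq. (10) and Proposition 1(iv), $\langle O_b\rangle_{Q_0}\le-cN$ for small $\varepsilon$. For $\lambda_b\ge0$, the Gibbs variational inequality gives
$$
\ln\big\langle e^{-\sum_b\lambda_bO_b}\big\rangle_P\ge N\Big(c\sum_b\lambda_b-C_1\Big).
$$
The left side vanishes at $\lambda=0$, so it attains its minimum at a point with $\sum_b\lambda_b\le C_1/c$. Its partial derivatives there are nonnegative. This means that $\langle O_b\rangle\le0$ for every $b$ in the liquid with energy $U+T\sum_b\lambda_bO_b$. Lemma 4(b) completes the proof. ∎

## III. Dynamical behavior

### A. Particle displacements

All the energies above are bounded below, are smooth away from collisions, and diverge at collisions. Both dynamics are therefore well defined. We show that locking forces them to be slow. The method is to find a function that is uniformly close to a particle's position but has a small gradient, as in variational bounds on diffusion constants [25].

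**Proposition 4.** *For every $k\geq1$ and $\delta>0$ there are $R,\gamma,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $N$ is large, every liquid whose Boltzmann distribution is regular and $(R,\gamma,\varepsilon)$-locked is $\delta$-slow.*

*Proof.* **Step 1: most particles are surrounded.** Put $K=R^{1/2}/2$ and
$$M_i=\sum_{j:\,r_{ij}\le R/2}(x_j-x_i)(x_j-x_i)^{\mathsf T}.$$
Call $i$ *surrounded* if all eigenvalues of $M_i$ are at least $KR^2$.

Divide the system into cubes with side between $R/8$ and $R/4$. The cubes holding fewer than $R^{5/2}$ particles contain at most $CR^{-1/2}N$ particles in all. If any other cube contains a particle that is not surrounded, then at least half of its particles lie in a slab of thickness 2. These slabs, one per cube, meet at most a fraction $C/R$ of the cells. By Lemma 1, the expected fraction of particles that are not surrounded is at most $CR^{-1/2}$, with $C$ independent of $R$.

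**Step 2: the variables $s_\alpha$ pin a surrounded particle.** Fix $i$ and a unit vector $e$, and set $E=\nabla(e\cdot x_i)\in\mathbb R^{3N}$. Let $\omega_3$ fall smoothly from one to zero on $[R/2,R]$. For $\mu>0$, define
$$
\omega_\alpha=\prod_{j\in\alpha}\omega_3(r_{ij}),\quad z_\alpha=\omega_\alpha\nabla s_\alpha,\quad A=\sum_\alpha z_\alpha z_\alpha^{\mathsf T},\quad c_\alpha=z_\alpha\cdot(A+\mu)^{-1}E.
$$
The coefficients $c_\alpha$ are smooth and local, and they minimize $|E-\sum c_\alpha z_\alpha|^2+\mu\sum c_\alpha^2$. The residual $E_\perp=E-\sum c_\alpha z_\alpha$ therefore always satisfies $|E_\perp|\le1$.

Suppose that $i$ is surrounded and $n_i(2R)\le n$. For $r_{ij}\le R/2$, set $b_j=e\cdot M_i^{-1}(x_j-x_i)$. The vector
$$E+\tfrac12\sum_jb_j\nabla r_{ij}^2$$
has component zero on particle $i$, and component $b_j(x_j-x_i)$ on particle $j$. Its squared norm is at most $R^2\sum_jb_j^2=R^2\,e\cdot M_i^{-1}e\le1/K$.

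On any set of $k+3$ particles, each $r_{jl}^2$ is a fixed linear combination of the $s_\alpha$. Indeed, label each $\alpha$ by its complementary pair. The matrix in Eq. (2) is then the adjacency matrix of the Kneser graph of disjoint pairs, whose eigenvalues $\binom{k+1}2$, $-k$ and $1$ are nonzero.

Taking the trace of $M_i$ shows that at least $12K$ particles lie within $R/2$ of $x_i$, which exceeds $k+3$ for large $R$. So the vector above has the form $E-\sum c'_\alpha z_\alpha$, with $\sum c_\alpha'^2$ bounded in terms of $k$, $R$ and $n$. For small enough $\mu$, minimality gives
$$|E_\perp|^2\le2/K. \tag{14}$$

**Step 3: a slow coordinate.** Let $\chi$ be a smooth cutoff in the variable $\sum_j\omega_3(r_{ij}/2)$, equal to one up to $n$ and to zero beyond $n+1$. Define
$$
\xi_i=2\varepsilon\chi\sum_\alpha c_\alpha\omega_\alpha\,\phi_\alpha\sin(\phi_\alpha/\varepsilon),\qquad F_i=e\cdot x_i-\xi_i. \tag{15}
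$$
The function $\xi_i$ is smooth, because $\phi\sin(\phi/\varepsilon)$ is a smooth function of $\phi^2$. On the support of $\chi$ we have $n_i(R)\le n+1$, so the coefficients and their gradients are bounded. Also $|\nabla\chi|\le Cn_i(2R)$. Hence $|\xi_i|\le C\varepsilon$, and
$$
\nabla F_i=\big[(1-\chi)E+\chi E_\perp\big]+\chi\sum_\alpha c_\alpha z_\alpha\,[1-\cos(\phi_\alpha/\varepsilon)]+O\big(\varepsilon\,n_i(2R)\big).
$$
The first term has norm at most one, and obeys Eq. (14) if $i$ is surrounded and $n_i(2R)\le n$. The second term is bounded, and is $O(\gamma)$ if $i$ is locked. Step 1 and Lemma 1 now give
$$
\frac1N\sum_i\langle|\nabla F_i|^2\rangle\le CR^{-1/2}+\frac{C_R}{n}+C_{R,n}(\gamma+\varepsilon^2). \tag{16}
$$
The right side can be made arbitrarily small by choosing $R$, then $n$, then $\gamma$ and $\varepsilon_0$.

**Step 4: time evolution.** In Newtonian dynamics, $dF_i/dt$ is the scalar product of $\nabla F_i$ with the Maxwellian velocity vector. By stationarity,
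$$\langle|F_i(t)-F_i(0)|^2\rangle\le Tt^2\langle|\nabla F_i|^2\rangle.$$
In Brownian dynamics, apply Itô's formula to the trajectory and to its time reversal, and subtract [26]. The drift terms cancel. What remains is half the difference of two martingales, each of variance $2D_0t\langle|\nabla F_i|^2\rangle$. Thus
$$\langle|F_i(t)-F_i(0)|^2\rangle\le2D_0t\langle|\nabla F_i|^2\rangle.$$
Since $|e\cdot x_i-F_i|\le C\varepsilon$, summing over $i$ and over three directions $e$ and using Eq. (16) proves Eq. (1). ∎

### B. Intermediate scattering functions and relaxation times

Combining Proposition 4 with Propositions 1, 2 and 3, respectively, gives our main results. In each of them, the reference liquid, the state point and $\delta>0$ are arbitrary.

**Theorem 1.** *For every $k\ge2$ there is a smooth, finite-range, Euclidean-invariant many-body interaction $W$, independent of $N$, with the following property. For all large $N$, the liquid $U+W$ has exactly the same partition function and the same distribution functions of order at most $k$ as the liquid $U$, and it is $\delta$-slow.*

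The proof of Proposition 1(i) uses neither the density nor the composition. In large boxes, the two liquids therefore share these static properties along the whole isotherm. This includes the equation of state.

**Theorem 2.** *There are $R,H,\varepsilon$, independent of $N$, with the following property. For all large $N$, adding the three-body interaction $Hw$ of Eq. (9) and suitable smooth periodic pair potentials produces a $\delta$-slow liquid with exactly the same partial pair correlation functions as $U$.*

**Theorem 3.** *Fix finitely many smooth, compactly supported weights. For all large $N$, there is a $\delta$-slow liquid with radial pair potentials whose weighted integrals of the partial pair correlation functions agree with those of $U$ to within $\delta$. The added potentials are combinations of fixed finite-range functions, with coefficients bounded uniformly in $N$.*

By Henderson's theorem, two pair-potential liquids with equal pair correlations at the same state point have the same forces. So three-body forces are necessary in Theorem 2, and Theorem 3 cannot be strengthened to equality of $g(r)$.

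We now translate Eq. (1) into the usual observables. For a species $A$ of concentration $x_A$, the self-intermediate scattering function obeys $F_s^A(q,t)\ge1-q^2\Delta(t)/(2x_A)$. As in Ref. [2], let $\tau$ be the time at which it first reaches $1/e$. For $\delta\le x_A/(2q^2)$, we obtain
$$
\tau\ge\Big(\frac{x_A}{2q^2T\delta}\Big)^{1/2}\ \ \text{(Newtonian)},\qquad \tau\ge\frac{x_A}{2q^2D_0\delta}\ \ \text{(Brownian)}. \tag{17}
$$
In the Brownian case, the long-time self-diffusion constant, averaged over species, is at most $\delta D_0/6$.

The collective function $F(q,t)$ is frozen as well. Choose a smooth bump function $\psi$ whose Fourier transform has modulus at least one for $|q|\le q_{\max}$. Put
$$\varrho(x)=\sum_j[\psi(x-x_j(t))-\psi(x-x_j(0))],$$
where $j$ runs over one species or over all particles. Then $\langle\int|\varrho|\rangle\le CN\Delta(t)^{1/2}$, and Eq. (3) gives $\langle\int|\varrho|^3\rangle\le CN$. By the Cauchy–Schwarz inequality, $\langle\int\varrho^2\rangle\le CN\Delta(t)^{1/4}$. Parseval's identity yields
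$$
\frac1V\sum_{|q|\le q_{\max}}\big[S(q)-F(q,t)\big]\le C\,\Delta(t)^{1/4}. \tag{18}
$$
Every term is nonnegative, and $C$ is independent of $\delta$. Averaged over any fixed shell of wave vectors, $F(q,t)$ can thus be kept arbitrarily close to $S(q)$ up to any prescribed time.

## IV. Discussion

Consider a theory whose input consists of the state point, the masses or bare diffusion constant, and the distribution functions up to a fixed order. It makes the same prediction for the reference liquid and for the liquids of Theorem 1. Wherever it predicts a finite relaxation time, Eq. (17) shows that it is wrong by an arbitrarily large factor for one of them. This applies to MCT with or without triplet vertices, to generalized MCT with a finite static input, and to relations based on the pair entropy. It applies at high temperature as well as in the supercooled regime.

Theorem 3 bears on the finding that a weighted integral of $g(r)$ captures the difference between the LJ and WCA mixtures [8]. We do not contradict that finding. We show that no continuous function of finitely many smooth weighted integrals can bound the relaxation time for all pair potentials. The same holds for histogram bins, since a bin lies between two smooth weights and Lemma 2 makes pairs near its edges rare.

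These results have limits. The added interactions are artificial, their range and stiffness grow as $\delta$ decreases, and they are tuned to one temperature. In Theorem 2 the readjusted pair potential depends on $N$, and we do not control its range. Theorem 1 has neither of these two defects, but it uses many-body terms of high order. We do not claim that locking is the mechanism of slowdown in ordinary glass formers, and we do not identify what distinguishes the LJ from the WCA mixture. Theories that use the forces as an additional input, such as Ref. [27], are not excluded.

The conclusion suggested by Ref. [2] therefore holds exactly, and at every finite order. A general theory of the relaxation time must either use more than finitely many static correlation functions, or restrict the class of interactions it describes.
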